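\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large \bf Catalyzed Nucleosynthesis with the Full Tower\\[2mm]
of Helium--Slepton Bound States}

\vskip .25in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We strengthen the bound on long-lived charged sleptons $\tilde l^\pm$ from catalyzed ${}^6$Li production. The formation rate of $({}^4{\rm He}\tilde l^-)$ is summed over the whole Coulomb tower, with cascades and thermal re-ionization controlled by a dipole sum rule. At 8 keV it is at least 1.5 times the rate from the largest set of levels used before, and 2.8 times the commonly used rate. For lifetimes above $10^4$ sec and a given ${}^6$Li limit, the allowed slepton abundance is lowered by factors 1.3 and 1.9, respectively. We also include ionization by the decay products in closed form, and give bounds that do not use lithium in stellar atmospheres.
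\end{abstract}

A negatively charged relic that survives for hours after the big bang binds to ${}^4$He and opens the reaction \cite{Pospelov}
\begin{equation}
({}^4{\rm He}\tilde l^-)+{\rm D}\rightarrow{}^6{\rm Li}+\tilde l^- .
\label{cat}
\end{equation}
This makes big-bang nucleosynthesis (BBN) a sensitive test of supersymmetric models in which a slepton decays slowly into a gravitino. Kawasaki, Kohri and Moroi \cite{KKM} combined the three-body rate for (\ref{cat}) \cite{Hamaguchi} with the Saha equation, and bounded the slepton abundance as a function of the gravitino mass.

Recombination is in fact too slow to maintain Saha equilibrium \cite{KT,Jedamzik,PPS}, so the bound depends on the recombination rate. The rate of \cite{PPS}, also adopted in \cite{Cyburt12}, counts captures into $1s$ and $2s$. The most detailed calculation we know is that of Kusakabe et al.\ \cite{Kusakabe}, where the final states listed extend to $3p$, $3d$ and $4f$. A hydrogen-like estimate was given in \cite{KR}, and doubly charged relics were treated in \cite{AP}. Higher levels cannot simply be added to the sum. Their binding energies are comparable to the temperature or smaller, and an atom formed in one of them may be ionized before it reaches the ground state.

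In this letter we derive a lower bound on the rate which includes these levels together with their re-ionization. The main step is that $e^{E/T}$ is a harmonic function for the radiative cascade of a Coulomb atom, apart from $s$-waves. This allows the infinite set of level equations to be bounded without solving it. All numbers below are hand evaluations of the displayed formulas, and we tabulate the intermediate values.

We begin with the properties of the atom. We take $m_{\tilde l}\gg m_{\rm He}$, so that the reduced mass is $\mu=3.73$ GeV, the Rydberg energy is $E_R=2\alpha^2\mu=397$ keV, and the dipole charge is $2e$. The ground state has binding energy $E_B=347$ keV \cite{PPS}. In atomic quantities, energies are measured in units of $2E_R$ and lengths in Bohr radii. The strength of an E1 transition is
\begin{equation}
S_{ij}=\max(l_i,l_j)\,|\omega|^3R_{ij}^2,\qquad \omega=E_j-E_i ,
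\end{equation}
where $R_{ij}$ is the radial dipole integral. Our unit of rate is the low-temperature coefficient for capture into the $1s$ state of a point nucleus,
\begin{equation}
C_0=\frac{2^{9}\pi^2}{3e^4}\,\frac{4\alpha E_R}{\mu^3}\sqrt{\frac{2\mu}{\pi T}},
\qquad N_AC_0=8.05\times10^3\,T_9^{-1/2}\ {\rm cm^3\,sec^{-1}\,mol^{-1}},
\end{equation}
which corresponds to $dS/dE=0.586$ at threshold. Here $e=2.718\ldots$ and $T_9=T/10^9$ K.

The nuclear size shifts the $2p$ level by only $0.1\,\%$, and we use point-Coulomb functions for $l\geq1$. For $1s$ and $2s$ we use the Coulomb approximation \cite{BD} with $\nu=(E_R/E_B)^{1/2}=1.07$ and $\nu=2.07$. The radial functions are then
\[
\frac{(2r/\nu)^\nu e^{-r/\nu}}{\nu\sqrt{\Gamma(\nu)\Gamma(\nu+1)}}
\left[1-\frac{\nu^2(\nu-1)}{2r}+\cdots\right].
\]
Their dipole integrals with the threshold $p$-wave $\sqrt{2r}J_3(\sqrt{8r})$ follow from
\[
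\int_0^\infty\! dr\, r^pe^{-r/\nu}\sqrt{2r}J_3(\sqrt{8r})
=\tfrac23\nu^{p+3}\Gamma(p+3)e^{-2\nu}{}_1F_1(1-p;4;2\nu),
\]
and are $2.31$ and $7.07$ in magnitude. The capture coefficients at threshold are therefore $0.76\,C_0$ and $0.135\,C_0$. In the same approximation $n^3S_{np,1s}$ is $0.60$ at $n=2$ and tends to $0.45$ at large $n$. We shall need only
\begin{equation}
S_{np,1s}\geq0.36/n^3 .
\label{input}
\end{equation}

Next we set up the level equations. The radiation is thermal; in particular, Lyman photons are not trapped, because Compton scattering removes them from the line \cite{Cyburt12}. Let $\Lambda=(2\pi/\mu T)^{3/2}$, and let $\Gamma_{i\to j}$ include absorption and stimulated emission. By detailed balance,
\begin{equation}
c_{ij}\equiv\Lambda(2l_i+1)e^{-E_i/T}\Gamma_{i\to j}
=\kappa\,S_{ij}\,\frac{e^{-\max(E_i,E_j)/T}}{1-e^{-|\omega|/T}}
\label{cij}
\end{equation}
is symmetric, where $\kappa=C_0/(0.586\,T)$. Excited levels relax much faster than the universe expands. Their populations, divided by the Saha values, thus obey Kirchhoff's equations for a network with conductances $c_{ij}$. If $x$ is the bound fraction of the surviving $\tilde l^-$, then
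\begin{equation}
\dot x=\Gamma\left(1-x-\frac xz\right),\qquad
\Gamma=n_{\rm He}C_{\rm eff},\qquad z=n_{\rm He}\Lambda e^{E_B/T},
\label{xdot}
\end{equation}
where $C_{\rm eff}$ is the conductance between the continuum and $1s$. Such reductions are known for hydrogen \cite{EMLA} and for dark matter \cite{GH}. By Rayleigh's principle \cite{DS}, deleting transitions can only lower $C_{\rm eff}$.

The following inequality bounds this conductance. Take a finite set of levels, connected to the continuum and to a sink of lower levels. Label the transitions to the continuum by $k$. Suppose that there are numbers $y_k>0$ such that, for every level $i$ of the set,
\begin{equation}
\sum_{j\ {\rm below}\ i}S_{ij}\ \geq\sum_{j\ {\rm bound,\ above}\ i}S_{ij}
+\sum_{k\ {\rm from}\ i}y_kS_k .
\label{balance}
\end{equation}
Then the conductance $C$ from the continuum to the sink satisfies
\begin{equation}
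C\ \geq\ \sum_k c_k^{\rm sp}\,\frac{y_k}{y_k+(1-y_k)e^{-\omega_k/T}},
\label{lemma}
\end{equation}
where $c_k^{\rm sp}=c_k(1-e^{-\omega_k/T})$ is the coefficient for spontaneous capture. If all $y_k=1$, stimulated capture at least compensates for re-ionization, at any temperature.

To prove this, let $L$ be the Kirchhoff matrix of the set. Its off-diagonal elements are $-c_{ij}$, and $L_{ii}$ is the sum of all conductances attached to $i$. The inverse $G=L^{-1}$ is symmetric and has non-negative entries. We write $G_{kk'}$ for its element between the levels at which $k$ and $k'$ end. An atom in level $i$ is ionized before reaching the sink with probability $\sum_{k'}G_{ik'}c_{k'}$, so that
\begin{equation}
C=\sum_kc_k-\sum_{k,k'}c_kG_{kk'}c_{k'} .
\label{exact}
\end{equation}
Now define $h_i=e^{E_i/T}$ and $H_k=h_k[1+y_k(e^{\omega_k/T}-1)]$, where $h_k$ belongs to the level at which $k$ ends. Eq.\ (\ref{cij}) gives
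\[
c_{ij}(h_i-h_j)=\kappa S_{ij}\,{\rm sgn}(E_i-E_j),\qquad
c_k(H_k-h_k)=\kappa y_kS_k .
\]
Since $h>0$ on the sink, condition (\ref{balance}) implies $(Lh)_i\geq\sum_{k\ {\rm from}\ i}c_kH_k$. Multiplying by $G$, we find $h_i\geq\sum_{k'}G_{ik'}c_{k'}H_{k'}$. Hence
\begin{equation}
\sum_kc_k\frac{h_k}{H_k}\ \geq\
\sum_{k,k'}c_kG_{kk'}c_{k'}\,\frac12\left(\frac{H_{k'}}{H_k}+\frac{H_k}{H_{k'}}\right)
\ \geq\ \sum_{k,k'}c_kG_{kk'}c_{k'},
\end{equation}
where the first step uses the symmetry of $G$. With Eq.\ (\ref{exact}) this gives $C\geq\sum_kc_k(1-h_k/H_k)$, which is Eq.\ (\ref{lemma}). Cutting the tower at finite $n$ removes terms only from the right-hand side of (\ref{balance}), so the result extends to all $n$.

We now verify (\ref{balance}) with the Coulomb sum rules (cf.\ \cite{BS}). Let $u$ be the radial function of a level $nl$ with $l\geq1$, and let $H_\pm$ be the radial Hamiltonian for angular momentum $l\pm1$. Direct differentiation gives
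\[
(H_\pm-E)\,ru=-u'+b_\pm u/r,\qquad (H_\pm-E)^2\,ru=u/r^2,
\]
with $b_+=l+1$ and $b_-=-l$. By completeness, in each of the two channels,
\[
\sum_j\omega^2R_{ij}^2=\frac1{n^2},\qquad
\sum_j\omega^3R_{ij}^2=(b_\pm-1)\langle r^{-3}\rangle .
\]
Since $\langle r^{-3}\rangle^{-1}=n^3l(l+\frac12)(l+1)$, the second relation becomes
\begin{equation}
\sum_{j:\ l_j=l\pm1}{\rm sgn}(\omega)\,S_{ij}=\pm\frac{2}{(2l+1)n^3}.
\label{sumrule}
\end{equation}
The two channels cancel, so upward and downward strengths are equal.

We apply this to the levels with $n\geq4$ and $l\geq1$, taking $\{1s,2p,3p,3d\}$ as the sink. From these levels we delete all $s$--$p$ transitions except $np\to1s$. Levels with $l\geq2$ keep all their transitions, and satisfy (\ref{balance}) with $y_k=1$.

For a $p$-level we choose $y_k=1/4$. Let $U$ be its upward strength to bound $d$-levels. These transitions have $\omega<1/2n^2$, so the $\omega^2$ sum rule gives $U\leq1/n^4$. By Eq.\ (\ref{sumrule}), condition (\ref{balance}) then holds if
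\[
S_{np,1s}\geq\frac34U+\frac1{6n^3}.
\]
The right-hand side is at most $0.355/n^3$ for $n\geq4$, so this follows from Eq.\ (\ref{input}). Thus every spontaneous capture in an $l\leftrightarrow l-1$ channel with $l\geq2$ counts in full, except that captures into $np$ are reduced by the fraction $\delta=3/(e^{\omega/T}+3)$.

It remains to bound the share of the channels that we have deleted or reduced. For a shell $n$ and a continuum energy $E$, let $F_l$ be the dipole integral between $(E,l)$ and $(n,l-1)$, and $D_l$ that between $(E,l-1)$ and $(n,l)$. The capture rate is proportional to $\sum_{l=1}^nlN_l$, with $N_l=F_l^2+D_l^2$ and $D_n=0$. The standard recursion \cite{IH} can be written as
\begin{equation}
\begin{pmatrix}q_lF_l\\ p_lD_l\end{pmatrix}
=\frac1{2l+2}\begin{pmatrix}2l+1&1\\1&2l+1\end{pmatrix}
\begin{pmatrix}p_{l+1}F_{l+1}\\ q_{l+1}D_{l+1}\end{pmatrix},
\label{rec}
\end{equation}
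where $p_l^2=1+l^2E/E_R$ and $q_l^2=1-l^2/n^2$. The matrix, including its prefactor, has norm one, and $q_l\leq1\leq p_l$. Therefore $N_{l+1}\geq\rho_lN_l$, with $\rho_l=q_l^2/p_{l+1}^2$. The retained fraction of the spontaneous captures is then at least
\begin{equation}
w=\frac{\sigma-2\delta}{\sigma+1/\rho_1},\qquad
\sigma=2+3\rho_2+4\rho_2\rho_3+\cdots .
\label{w}
\end{equation}

The total spontaneous capture into shell $n$ is \cite{Seaton}
\begin{equation}
1.254\,C_0\int_0^\infty\frac{dE}{T}\,e^{-E/T}\frac{E_R}{n^3\omega}\,g
=1.254\,C_0\,k_n\,\bar g,\qquad
k_n=\frac{\lambda_n}{n}e^{\lambda_n}E_1(\lambda_n),
\label{kramers}
\end{equation}
where $\lambda_n=E_R/n^2T$ and $E_1$ is the exponential integral. With $v=n^2E/E_R$, the Gaunt factor is
\[
g\simeq1+\frac{0.1728\,(v-1)}{[n(v+1)]^{2/3}}
-\frac{0.0496\,(v^2+\frac43v+1)}{[n(v+1)]^{4/3}} .
\]
The shells $n\geq4$ therefore contribute at least $1.254\,C_0\sum_nk_n\overline{gw}$. The product $gw$ varies by only a few percent over the thermal range, and we evaluate it at the mean energy. For $n\geq11$ we use the smaller value found at $n=10$.

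To this we add the direct captures into $1s$ and $2s$, taken to fall as $1/\omega$ above threshold. We also add the $l\geq2$ channels of the shells $n=2$ and $3$, whose shares follow exactly from Eq.\ (\ref{rec}).

Finally, the current reaching $2s$, $2p$, $3p$ and $3d$ must be carried to $1s$. We route it through $3d\to2p$, $3p\to1s$, $2s\to2p$ and $2p\to1s$, none of which has been used so far. At $T=12$ keV, Eq.\ (\ref{cij}) gives conductances of at least $65$, $55$, $8$ and $10^4$ times $C_0$, and they grow exponentially at lower $T$. By Thomson's principle \cite{DS}, we obtain a lower bound by adding their resistances in series. This costs less than $0.03\,C_0$.

\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
\hline
$T$ & 12 keV & 8 keV & 4 keV\\ \hline
$k_n$, $\overline{gw}$ for $n=4$ & 0.182, 0.71 & 0.198, 0.75 & 0.219, 0.77\\
$n=5$ & 0.130, 0.73 & 0.144, 0.77 & 0.165, 0.81\\
$n=6$ & 0.097, 0.75 & 0.110, 0.79 & 0.129, 0.83\\
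$7\leq n\leq10$ & 0.218, 0.79 & 0.256, 0.81 & 0.319, 0.85\\
$n\geq11$ & 0.298, 0.81 & 0.380, 0.83 & 0.556, 0.87\\ \hline
all $n\geq4$ & 0.89 & 1.09 & 1.46\\
$3p$ and $3d$ & 0.26 & 0.28 & 0.30\\
$2p$ & 0.35 & 0.36 & 0.37\\
$1s$ and $2s$ & 0.86 & 0.87 & 0.88\\
series loss & $-0.03$ & $-0.01$ & $-0.01$\\ \hline
total & 2.33 & 2.59 & 3.00\\
Eq.\ (\ref{main}) & 2.31 & 2.51 & 2.88\\ \hline
\end{tabular}
\caption{Lower bound on $C_{\rm eff}/C_0$. The upper block gives the ingredients of the row ``all $n\geq4$''.}
\label{tab:rate}
\end{table}

The contributions are collected in Table \ref{tab:rate}. For $4\ {\rm keV}\leq T\leq12$ keV they are summarized by
\begin{equation}
C_{\rm eff}\ \geq\ 2.4\,C_0\left(\frac{10\ {\rm keV}}{T}\right)^{1/5}.
\label{main}
\end{equation}
At higher temperature the Saha value of $x$ holds, and at lower temperature recombination is nearly complete. For comparison, $1s$ and $2s$ alone give about $0.90\,C_0$. All levels with $n\leq3$ together with $4f$, a set containing those listed in \cite{Kusakabe}, give about $1.65\,C_0$.

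Hydrogen provides an independent check, since 8 keV scales to $3200$ K. Multi-level calculations there give an effective rate into excited levels that is $1.12$--$1.14$ times the spontaneous one \cite{HyRec}. The spontaneous sum (\ref{kramers}) over $n\geq2$ is $2.2\,C_0$, which suggests $C_{\rm eff}\simeq3.2\,C_0$. This is $1.27$ times the right-hand side of (\ref{main}). We quote it as an estimate, and do not use it in our bounds.

We turn to the ${}^6$Li yield. Let $\eta$ be the initial number of $\tilde l^-$ per baryon and $\tau$ the lifetime. For a baryon-to-photon ratio of $6.1\times10^{-10}$, the yield variable of both charges is $Y_{\tilde l}=n_{\tilde l}/s=1.73\times10^{-10}\eta$. We use the rates \cite{Hamaguchi,CF88}
\begin{align*}
N_A\langle\sigma v\rangle_{\rm cat}&=2.37\times10^8(1-0.34\,T_9)\,T_9^{-2/3}e^{-5.33\,T_9^{-1/3}},\\
N_A\langle\sigma v\rangle_{{}^6{\rm Li}+p}&=3.73\times10^{10}\,T_9^{-2/3}e^{-8.413\,T_9^{-1/3}},
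\end{align*}
in ${\rm cm^3\,sec^{-1}\,mol^{-1}}$, and a helium mass fraction of $0.245$. With $u=E_B/T$, the cosmic time is $t=10.93\,u^2$ sec and $n_B=8.08\times10^{20}u^{-3}\,{\rm cm^{-3}}$. Thermal reactions only lower the deuterium abundance in this epoch, so
\begin{equation}
\frac{n_{{}^6{\rm Li}}}{n_{\rm D}}\ \geq\ \eta\int du\,W(u)\,x(u)\,e^{-t/\tau},
\label{yield}
\end{equation}
where
\begin{align*}
W&=2.75\times10^6\left(1-\frac{1.37}{u}\right)u^{-4/3}e^{-3.350u^{1/3}}e^{-\Delta},\\
\Delta&=3.26\times10^8\int_u^\infty du'\,u'^{-4/3}e^{-5.288u'^{1/3}}.
\end{align*}
The factor $e^{-\Delta}$ is the probability that ${}^6$Li escapes proton burning. The value of D/H does not enter.

Since $z$ increases with time, $x$ stays below $z/(1+z)$. The bracket in Eq.\ (\ref{xdot}) is then positive, and $x$ increases with $C_{\rm eff}$. We may therefore insert the right-hand side of (\ref{main}), and we call the solution $x_0$. In this case
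\[
\gamma\equiv\Gamma\frac{dt}{du}=8.51\,u^{-1.3},\qquad
z=1.29\times10^{-16}u^{-3/2}e^u .
\]
Eq.\ (\ref{xdot}) states that a slepton is free if it has not recombined since the last ionizing event. These events occur at the rate $M=\gamma/z$ per unit $u$, which is very nearly proportional to $e^{-u}$. The interval since the last one has mean $\psi=e^ME_1(M)$ and variance at most $\pi^2/6$. Replacing it by its mean gives
\begin{equation}
x_0\simeq1-\exp\left(-\int_{u-\psi}^u\gamma\,du'\right),
\end{equation}
with an error of about $1\,\%$. Representative values are
\begin{center}
\small
\begin{tabular}{c|cccccccccc}
$u$&36&38&40&42&44&48&56&64&80&96\\ \hline
$W$&.234&.201&.168&.138&.113&.0745&.0333&.0158&.0042&.0013\\
$x_0$&.0025&.0145&.058&.138&.231&.390&.591&.707&.827&.885
\end{tabular}
\end{center}
We denote the integral in Eq.\ (\ref{yield}) with $x=x_0$ by $K(\tau)$. It is listed in Table \ref{tab:K}, together with the same integral for the other rates.\footnote{With the $1s+2s$ rate and ${\rm D/H}=2.5\times10^{-5}$, a stable relic with $\eta=10^{-2}$ gives ${}^6{\rm Li/H}=9\times10^{-8}$. The network calculation of \cite{PPS} gives $8\times10^{-8}$. Our quadratures are accurate to a few percent. The finite slepton mass lowers $E_B$ by about $0.6\,\%$ at $m_{\tilde l}=500$ GeV, which lowers $K$ by a few percent, or by about $10\,\%$ at the shortest lifetime shown.}

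Photons from slepton decays can also ionize the bound state, as pointed out in \cite{Jedamzik}. Let $E_{\rm vis}$ be the electromagnetic energy released per decay. We use the standard cascade spectrum \cite{CEFO}, which falls as $\omega^{-3/2}$ up to $m_e^2/80T$ and as $\omega^{-2}$ up to $m_e^2/22T$. At any temperature it contains at most $0.69\,E_{\rm vis}/{\rm MeV}$ photons above $E_B$.

Each of these photons leaves the range $\omega>E_B$ once, by Compton scattering with some cross section $\sigma_{\rm out}$. By the Milne relation, the ionization cross section at threshold is $0.118$ b, and it falls roughly as $\omega^{-8/3}$. The Klein--Nishina cross section at threshold is $0.335$ b, and the ratio of the ionization cross section to $\sigma_{\rm out}$ stays below $0.36$. With $n_B/n_e=1.14$, the additional ionization rate is therefore at most about
\begin{equation}
\Gamma_{\rm dec}=\frac{0.3\,E_{\rm vis}}{\rm MeV}\,\frac{2\eta}{\tau}\,e^{-t/\tau}.
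\label{dec}
\end{equation}
This estimate neglects photon--photon rescattering.

We add $-\Gamma_{\rm dec}x$ to Eq.\ (\ref{xdot}), and define
\[
\epsilon(t)=\max_{t'\leq t}\frac{x_0\Gamma_{\rm dec}}{\Gamma}.
\]
For fixed $t$, substitution shows that $x_0(t')/[1+\epsilon(t)]$ is a subsolution for $t'\leq t$. Hence $x\geq x_0/(1+\epsilon)$. Let $\bar\epsilon$ be the average of $\epsilon$ over the integrand of $K$. By Jensen's inequality,
\begin{equation}
\frac{n_{{}^6{\rm Li}}}{n_{\rm D}}\ \geq\ \frac{K\eta}{1+\bar\epsilon}
=\left(\frac1{K\eta}+\frac1{r_c}\right)^{-1},\qquad
r_c\equiv\frac{K\eta}{\bar\epsilon}.
\label{sat}
\end{equation}
Here $r_c$ is independent of $\eta$ and proportional to $1/E_{\rm vis}$. The right-hand side increases with $\eta$, so any observational limit $n_{{}^6{\rm Li}}/n_{\rm D}<r$ with $r<r_c$ implies
\begin{equation}
Y_{\tilde l}\ <\ \frac{1.73\times10^{-10}\,r}{K(\tau)\,(1-r/r_c)} .
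\label{bound}
\end{equation}
As in the catalysis analysis of \cite{PPS}, we neglect later changes of D and ${}^6$Li by the decay products. These are separately restricted by D/H and ${}^3$He/D \cite{KKM}.

\begin{table}[t]
\centering
\footnotesize
\begin{tabular}{l|cccccc}
\hline
$\tau$ [sec]&$3\times10^3$&$5\times10^3$&$10^4$&$3\times10^4$&$10^5$&$\gg10^6$\\ \hline
$K$: $1s+2s$&$1.5\times10^{-4}$&$2.2\times10^{-3}$&0.020&0.12&0.24&0.35\\
$K$: $n\leq3$ and $4f$&$2.1\times10^{-4}$&$3.1\times10^{-3}$&0.030&0.18&0.37&0.53\\
$K$: Eq.\ (\ref{main})&$2.6\times10^{-4}$&$4.0\times10^{-3}$&0.039&0.23&0.48&0.68\\
$K$: estimate&$2.9\times10^{-4}$&$4.5\times10^{-3}$&0.044&0.26&0.54&0.77\\ \hline
$10^6\,r_c$&5.2&7.9&14&33&81&$\gg500$\\ \hline
$10^{15}Y_{\tilde l}$: halo stars&280&17&1.7&0.29&0.14&0.10\\
$10^{15}Y_{\tilde l}$: SMC gas&3800&180&15&2.2&1.0&0.69\\
$10^{15}Y_{\tilde l}$: protosolar&--&--&--&16&5.6&3.3\\ \hline
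\end{tabular}
\caption{Yield function $K$ for four recombination rates, and upper bounds on $Y_{\tilde l}$ from Eq.\ (\ref{bound}). The lower blocks use Eq.\ (\ref{main}) and $E_{\rm vis}=100$ GeV. A dash means that $r$ is not safely below $r_c$.}
\label{tab:K}
\end{table}

For the observational limit we consider three choices:
\begin{equation}
r=3.8\times10^{-7}\ ({\rm halo}),\qquad
2.7\times10^{-6}\ ({\rm SMC}),\qquad
1.3\times10^{-5}\ ({\rm protosolar}).
\end{equation}
The first is the halo-star limit ${}^6{\rm Li/H}<9.5\times10^{-12}$ adopted in \cite{Kusakabe}, divided by ${\rm D/H}=2.5\times10^{-5}$. It assumes that these stars have kept their ${}^6$Li, which is now in doubt \cite{FO}. The other two avoid this assumption.

They rest on the fact that stellar processing cannot lower ${}^6$Li/D. Below $2\times10^7$ K deuterium burns faster than ${}^6$Li, and in hotter stellar gas no deuterium survives. Cosmic rays only raise the ratio. The argument is adapted from the one given for ${}^3$He/D in \cite{Sigl}.

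In interstellar gas of the Small Magellanic Cloud (SMC), ${}^6{\rm Li}/{}^7{\rm Li}<0.11$ at $3\sigma$ \cite{Molaro}. We combine this with the larger of the two published abundances, ${}^7{\rm Li/H}=4.8\times10^{-10}$ \cite{Howk}, which is uncertain by $0.16$ dex. We assume ${\rm D/H}\geq2\times10^{-5}$ in this metal-poor gas. The protosolar value uses ${}^6{\rm Li/H}=1.55\times10^{-10}$ from meteorites and ${\rm D/H}=(1.67\pm0.25)\times10^{-5}$ \cite{Asplund}, with the ratio raised by about $2\sigma$. It is very conservative, because it attributes all meteoritic ${}^6$Li to BBN.

Our results are shown in Table \ref{tab:K}. For $\tau\gtrsim10^4$ sec, the yield is at least $1.3$ times that obtained from $n\leq3$ and $4f$, and at least $1.9$ times that from $1s$ and $2s$. The hydrogen-based estimate would raise these factors to $1.45$ and $2.2$. For any limit with $r\ll r_c$, the bound on $Y_{\tilde l}$ is lowered by the same factors. At long lifetimes we find
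\begin{equation}
Y_{\tilde l}<1.0\times10^{-16}\ ({\rm halo}),\quad
7\times10^{-16}\ ({\rm SMC}),\quad
3.3\times10^{-15}\ ({\rm protosolar}).
\end{equation}
The Saha equation gives $K=1.4$ in this limit, and is an upper bound for any recombination rate. Thus the treatment of \cite{KKM} overestimates the yield, but by no more than a factor $2.1$.

For the thermal abundance $Y_{\tilde l}\simeq7\times10^{-14}(m_{\tilde l}/100\ {\rm GeV})$, the table translates into a limit on the lifetime \cite{KKM},
\[
\tau\simeq5.7\times10^4\ {\rm sec}
\left(\frac{m_{3/2}}{1\ {\rm GeV}}\right)^2
\left(\frac{100\ {\rm GeV}}{m_{\tilde l}}\right)^5 .
\]
Take $m_{\tilde l}=500$ GeV and the largest possible energy release, $E_{\rm vis}=m_{\tilde l}/2$. The halo limit then requires $\tau\lesssim3\times10^3$ sec, or $m_{3/2}\lesssim13$ GeV. The SMC limit requires $\tau\lesssim6\times10^3$ sec, or $m_{3/2}\lesssim18$ GeV. Because $K$ depends exponentially on $1/\tau$, the additional levels tighten the halo lifetime limit by only $3$--$10\,\%$. The main gain is in the bound on the abundance.

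We close with two remarks on the range of validity. First, Eq.\ (\ref{sat}) gives no constraint when $r\geq r_c$. For heavy sleptons with $\tau\lesssim10^4$ sec, a ${}^6$Li limit as weak as the protosolar one is therefore not sufficient, and one must rely on the hadronic constraints of \cite{KKM}. Second, the inequality (\ref{lemma}) is exact, while the numbers depend on the Coulomb approximation for $1s$ and $2s$, on the adopted nuclear rates, and, through $r_c$ only, on Eq.\ (\ref{dec}). The nuclear rates are the same in all rows of Table \ref{tab:K}, so their uncertainties largely cancel in the improvement factors.

\end{document}
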